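\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}

\title[Sign changes on the real Coxeter toric variety]
{Sign changes and the cohomology of the real Coxeter toric variety of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Henderson determined the symmetric group representations on the rational
cohomology of the real Coxeter toric variety of type A. We give a short proof
of his formula which uses only the affine charts and the torus orbits. The
standard affine paving shows that each character of the group of sign changes
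occurs in at most one cohomological degree, and this reduces the formula to an
Euler characteristic.
\end{abstract}
\maketitle

\section{Introduction}
For $n\geq1$, the hyperplanes $a_i=a_j$ divide $\R^n/\R(1,\dots,1)$ into the
cones of a complete fan, nonsingular with respect to the lattice
$\Z^n/\Z(1,\dots,1)$. Write $\cT_n$ for its toric variety and $X_n=\cT_n(\R)$
for the real locus. This is a compact manifold of dimension $n-1$, on which
permutations of the coordinates induce an action of $S_n$. All cohomology in
this paper has rational coefficients.

Henderson and Lehrer \cite{hl} computed the virtual representation
$\sum_i(-1)^iH^i(X_n)$. Henderson \cite{henderson} then found the individual
terms, by viewing $\cT_n$ as a De~Concini--Procesi model and applying a theorem
of Rains \cite{rains} and the Cohen--Macaulay property of rank-selected Boolean
lattices. Suciu \cite{suciu} recovered the Betti numbers from his formula with
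Trevisan for real toric manifolds; see also Choi and Park \cite{cp1,cp2}. Cho,
Choi and Kaji \cite{cck} obtained the representations along the same lines.
They combine an equivariant stable splitting of real moment-angle complexes, a
homotopy equivalence from \cite{cp1}, and the Solomon--Stanley description of
the homology of rank-selected Boolean lattices. Each of these routes passes
from a general theorem about a class of real varieties to a problem in poset
topology. Our purpose is to give a proof that needs neither step.

To state the result, let $R(S_n)$ be the Grothendieck group of
finite-dimensional $\Q S_n$-modules, and let $1_n$ and $\varepsilon_n$ be the
classes of the trivial and sign modules. The induction product makes
$\prod_{n\geq0}R(S_n)[t]$ a commutative ring with identity
$1=1_0=\varepsilon_0$, in which any series with $n=0$ component $1$ is
invertible.

\begin{thm}[{Henderson \cite[Theorem 1.1]{henderson}}]\label{mainthm}
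In this ring,
\[
1+\sum_{n\geq1}\sum_i H^i(X_n)\,(-t)^i
=\Bigl(\sum_{n\geq0}1_n\Bigr)\Bigl(\sum_{k\geq0}\varepsilon_{2k}\,t^k\Bigr)^{-1}.
\]
\end{thm}

The argument also gives the Betti numbers by a direct count of cells.

\begin{cor}[{\cite[Corollary 1.3]{henderson}}]\label{betticor}
The dimension of $H^i(X_n)$ is $A_{2i}\binom{n}{2i}$, where
$\sec x=\sum_{i\geq0}A_{2i}\,x^{2i}/(2i)!$.
\end{cor}

Our method is to let the sign changes $\{\pm1\}^n$ act as well. Their
characters are indexed by subsets $I$ of $[n]=\{1,\dots,n\}$. In Section 2 we
show that the character indexed by $I$ can occur only in degree $|I|/2$. So the
Euler characteristic, with these characters recorded, determines each
cohomology group. In Section 3 we compute it by summing over torus orbits,
which proves the theorem. No boundary map has to be calculated. Section 4
contains the proof of Corollary \ref{betticor} and an application to cup
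products.

Most of the ingredients are known. The paving in Section 2 is that of De~Mari,
Procesi and Shayman \cite{dps}, whose real form is recorded in
\cite[Proposition 1]{hl}. The decomposition by characters is in substance the
one underlying \cite{suciu,cp2}, and Cai and Choi \cite{cc} study it together
with the cell structure given by a shelling. Section 3 is the calculation of
\cite{hl} with one more variable. What seems to be new is the observation
linking them: when $I$ is an initial segment of $[n]$, all the cells that carry
its character have the same dimension. Every subset is conjugate to an initial
segment, so it does not matter that the paving is not $S_n$-stable.

\section{The affine paving}
We first recall the charts and orbits of $X_n$, as given by the construction of
a toric variety \cite[Sections 1.3, 1.4, 3.1]{fulton}. For a nonempty finite
set $B$, put $T_B=(\R^\times)^B/\R^\times$, and abbreviate $T_{[n]}$ to $T_n$.
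Let $x_1,\dots,x_n$ be the homogeneous coordinates on $T_n$.

The cones of the fan are indexed by the ordered partitions
$\pi=(B_1,\dots,B_m)$ of $[n]$ into nonempty blocks: on the cone of $\pi$, the
coordinates $a_i$ are constant on each block and weakly decrease from one block
to the next. Accordingly, $X_n$ is the disjoint union of $T_n$-orbits
\begin{equation}\label{orbiteqn}
\cO_\pi=T_{B_1}\times\cdots\times T_{B_m},
\end{equation}
and these identifications are compatible with the actions of $T_n$ and $S_n$.

Each permutation $w$, written as a word $w_1\cdots w_n$, gives a maximal cone
$a_{w_1}\geq\cdots\geq a_{w_n}$, and hence an open chart $U_w\cong\R^{n-1}$
with coordinates
\[
z_j=x_{w_j}/x_{w_{j+1}},\qquad 1\leq j\leq n-1.
\]
The orbits in $U_w$ are the $\cO_\pi$ for which $\pi$ is obtained by cutting
the word $w$ into consecutive blocks. Such an orbit is defined in $U_w$ by the
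condition that $z_j=0$ exactly when there is a cut between $w_j$ and $w_{j+1}$.
The charts cover $X_n$ and all contain the open orbit, so $X_n$ is connected.

From topology we need three standard properties of cohomology with compact
supports (see \cite{iversen}): the K\"unneth formula; the natural long exact
sequence
\begin{equation}\label{leseqn}
\cdots\to H^i_c(V)\to H^i_c(Z)\to H^i_c(Z\setminus V)\to H^{i+1}_c(V)\to\cdots
\end{equation}
for an open subset $V$ of a locally compact Hausdorff space $Z$; and the fact
that $H^*_c(\R^d)$ is a single copy of $\Q$ in degree $d$, on which a linear
automorphism acts by the sign of its determinant. Since $X_n$ is compact,
$H^*_c(X_n)=H^*(X_n)$.

The group $\Gamma_n=\{\pm1\}^n$ acts on $X_n$ through $T_n$, so the group
$G_n=\Gamma_n\rtimes S_n$ acts on $X_n$. The characters of $\Gamma_n$ are
$\chi_I(\gamma)=\prod_{i\in I}\gamma_i$, for $I\subseteq[n]$. Any
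$\Q\Gamma_n$-module $M$ is the direct sum of its $\chi_I$-eigenspaces $M_I$,
and the functor $M\mapsto M_I$ is exact. If $M$ is a $\Q G_n$-module, then
$wM_I=M_{w(I)}$ for $w\in S_n$.

\begin{prop}\label{degreeprop}
If $H^i(X_n)_I\neq0$, then $|I|=2i$.
\end{prop}
\begin{proof}
The element $(-1,\dots,-1)$ acts trivially on $X_n$, so $|I|$ is even. After
applying a permutation, we may assume that $I=\{1,\dots,2k\}$.

Order the words $w$ lexicographically, and filter $X_n$ by the
$\Gamma_n$-stable open sets $V_w=\bigcup_{v\leq w}U_v$. The successive
differences are $C_w=U_w\setminus\bigcup_{v<w}U_v$. The first word that can be
cut to give $\pi$ is the one that lists each block in increasing order. Thus
$C_w$ is the union of the orbits obtained by cutting $w$ into increasing
blocks, that is,
\[
C_w=\{z\in U_w\mid z_j=0\text{ whenever }w_j>w_{j+1}\}.
\]
This is a vector space with one coordinate $z_j$ for each ascent $w_j<w_{j+1}$,
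and $\gamma\in\Gamma_n$ multiplies $z_j$ by $\gamma_{w_j}\gamma_{w_{j+1}}$. So
$H^*_c(C_w)$ is one-dimensional, its degree is the number of ascents of $w$,
and $\gamma$ acts on it by
\[
\prod_{j:\,w_j<w_{j+1}}\gamma_{w_j}\gamma_{w_{j+1}}=\chi_{I(w)}(\gamma).
\]
The product telescopes along each \emph{run} (maximal increasing block of
consecutive letters) of $w$. Hence $I(w)$ consists of the first and last
letters of the runs of length at least $2$.

Suppose that $I(w)=\{1,\dots,2k\}$. An interior letter of a run would be
smaller than the last letter of that run, which is at most $2k$. It would
therefore belong to $I(w)$, which contains no interior letters. So $w$ has $k$
runs of length $2$ and no longer runs, and thus has exactly $k$ ascents.

We conclude that $H^i_c(C_w)_I=0$ for all $w$ and all $i\neq k$. By
\eqref{leseqn} and induction on $w$, the same vanishing holds for every $V_w$,
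and the last of these is $X_n$.
\end{proof}

\begin{exam}
For $n=3$, with the runs separated by bars, the cells are as follows.
\[
\begin{array}{c|cccccc}
w&123&13|2&2|13&23|1&3|12&3|2|1\\ \hline
\dim C_w&2&1&1&1&1&0\\
I(w)&\{1,3\}&\{1,3\}&\{1,3\}&\{2,3\}&\{1,2\}&\emptyset
\end{array}
\]
A direct computation of $H^*(X_3)_{\{1,3\}}$ would involve a boundary map. For
the conjugate subset $\{1,2\}$ there is only one cell to consider.
\end{exam}

\section{Torus orbits and the proof of Theorem \ref{mainthm}}
Allowing half-integer powers of $t$, we attach to a finite-dimensional
$\Q G_n$-module $M$ the element
\[
\ch M=\sum_{r=0}^n\Bigl(\bigoplus_{|I|=r}M_I\Bigr)t^{r/2}\in R(S_n)[t^{1/2}].
\]
This is additive in exact sequences. It also satisfies
\begin{equation}\label{multeqn}
\ch\Ind_{G_a\times G_b}^{G_{a+b}}(M\boxtimes M')=\ch M\cdot\ch M'.
\end{equation}
Indeed, coset representatives $w$ for $S_a\times S_b$ in $S_{a+b}$ also serve
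for $G_a\times G_b$ in $G_{a+b}$, and $\Gamma_{a+b}$ acts on
$w\otimes(M_I\boxtimes M'_J)$ by the character of a subset of size $|I|+|J|$.

For a $G_n$-stable locally closed subset $Z$ of $X_n$ that is a union of
$T_n$-orbits, put $E(Z)=\sum_i(-1)^i\ch H^i_c(Z)$. Proposition \ref{degreeprop}
says that $\ch H^i(X_n)=H^i(X_n)\,t^i$, so
\begin{equation}\label{eulereqn}
E(X_n)=\sum_iH^i(X_n)\,(-t)^i.
\end{equation}
To compute this, we begin with the open orbit.

\begin{prop}\label{torusprop}
For $n\geq1$,
\[
E(T_n)=(-1)^{n-1}\sum_{0\leq2k\leq n}\varepsilon_{n-2k}\,\varepsilon_{2k}\,t^k.
\]
\end{prop}
\begin{proof}
Taking signs and logarithms of absolute values identifies $T_n$ with
\[
\bigl(\Gamma_n/\{\pm1\}\bigr)\times\bigl(\R^n/\R(1,\dots,1)\bigr).
\]
Here $\Gamma_n$ acts only on the first factor, by translation, while $S_n$
permutes the coordinates in both, with determinant $\varepsilon_n$ on the
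second. So $H^*_c(T_n)$ lies in degree $n-1$, and is the space of $\Q$-valued
functions on $\Gamma_n/\{\pm1\}$ tensored with $\varepsilon_n$. That function
space has a basis consisting of the $\chi_I$ with $|I|$ even, and $S_n$
permutes this basis. The subsets of size $2k$ therefore contribute
$\Ind_{S_{n-2k}\times S_{2k}}^{S_n}(1)\otimes\varepsilon_n
=\varepsilon_{n-2k}\,\varepsilon_{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Filter $X_n$ by the number of blocks. The charts show that the orbits with at
most $m$ blocks form an open set, and that the union of those with exactly $m$
blocks is their topological disjoint union. The group $G_n$ permutes
transitively the orbits with given block sizes $(n_1,\dots,n_m)$. By
\eqref{orbiteqn}, one of these is $T_{n_1}\times\cdots\times T_{n_m}$, with
stabilizer $G_{n_1}\times\cdots\times G_{n_m}$ acting factor by factor. Hence
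\eqref{leseqn}, the K\"unneth formula and \eqref{multeqn} give
\[
E(X_n)=\sum_{m\geq1}\ \sum_{\substack{n_1,\dots,n_m\geq1\\n_1+\cdots+n_m=n}}
E(T_{n_1})\cdots E(T_{n_m}).
\]
Summing over $n$, and using \eqref{eulereqn} and Proposition \ref{torusprop},
we get
\begin{align*}
1+\sum_{n\geq1}\sum_iH^i(X_n)\,(-t)^i
&=\Bigl(1-\sum_{n\geq1}E(T_n)\Bigr)^{-1}\\
&=\Bigl(\sum_{a\geq0}(-1)^a\varepsilon_a\Bigr)^{-1}
\Bigl(\sum_{k\geq0}\varepsilon_{2k}\,t^k\Bigr)^{-1}.
\end{align*}
Finally, $H^0(X_n)=1_n$ because $X_n$ is connected. Setting $t=0$ thus shows
that the first factor on the right is $\sum_{n\geq0}1_n$ (a classical
identity), and the theorem follows.
\end{proof}

\section{Betti numbers and cup products}
The remaining results use only Section 2.

\begin{proof}[Proof of Corollary \ref{betticor}]
Let $I=\{1,\dots,2k\}$, with $2k\leq n$. In the proof of Proposition
\ref{degreeprop}, the $\chi_I$-parts of the long exact sequences are
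concentrated in degree $k$, so they are short exact sequences. Hence
$\dim H^k(X_n)_I$ is the number of words $w$ with $I(w)=I$.

In such a word, a letter greater than $2k$ forms a run by itself, so it either
comes first or follows a larger letter. Thus $w$ begins with
$n,n-1,\dots,2k+1$, and continues with a permutation of $I$ of the form
$u_1<u_2>u_3<\cdots<u_{2k}$. Conversely, every word of this shape has $I(w)=I$.
By Andr\'e's theorem \cite[Theorem 1.1]{stanley}, the number of these
alternating permutations is $A_{2k}$. By Proposition \ref{degreeprop},
$H^k(X_n)$ is the direct sum of the $\binom{n}{2k}$ translates of $H^k(X_n)_I$,
and it is zero if $2k>n$.
\end{proof}

We also recover Henderson's observation about the ring structure
\cite[Section 4]{henderson}, without his comparison with the moduli space of
stable curves. A full description of the ring, in terms of alternating
permutations, has been given by Choi and Yoon \cite{cy}.

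\begin{cor}
For $n\geq4$, products of classes of degree $1$ do not span $H^2(X_n)$.
\end{cor}
\begin{proof}
As $A_2=1$, the space $H^1(X_n)$ has a basis of $\chi_I$-eigenvectors $\nu_I$,
one for each $2$-element subset $I$. The product $\nu_I\nu_J=-\nu_J\nu_I$
transforms by the character of the symmetric difference of $I$ and $J$. By
Proposition \ref{degreeprop}, it vanishes unless $I$ and $J$ are disjoint. So
these products span a space of dimension at most $3\binom n4$, whereas
$\dim H^2(X_n)=5\binom n4$.
\end{proof}

\end{document}
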